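\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathbb{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}

\title[Exponential Betti numbers for hard-core fermions]{Exponential Betti numbers for hard-core fermions on the triangular, honeycomb, and cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-energy states of the supersymmetric hard-core model on a graph are counted by the Betti numbers of its independence complex. For the triangular and honeycomb lattices, it has been predicted since 2005 that their number grows exponentially with the area, a property called superfrustration. We prove this for every sequence of tori whose shortest period tends to infinity. In fact a single Betti number grows exponentially at each filling in $(\frac17,\frac15)$ for the triangular lattice, and at each filling in $(\frac14,\frac5{18})$ for the honeycomb lattice. We also prove that the cubic lattice $\Z^d$ is superfrustrated for every $d\geq 3$. The proofs adapt the rigid tiles that Alpert, Kahle, and MacPherson used for configuration spaces of hard squares.
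\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Most materials lose their entropy as they are cooled to absolute zero. A striking exception is expected in the supersymmetric model of Fendley, Schoutens, and de Boer \cite{FSB}, in which fermions hop between the vertices of a graph and may not occupy adjacent vertices. On most lattices of dimension two or more, the number of ground states of this model is believed to be exponential in the volume \cite{FS,HS2}. Such a lattice is called \term{superfrustrated}.

This is a question about topology. The independent sets of a finite graph $G$ form a simplicial complex $\Ind(G)$, and the number of zero-energy states with $k$ fermions is
\[b_k(G)=\dim \widetilde H_{k-1}[\Ind(G)];\]
see \cite{HS1}. (The physical coefficients are $\mathbb{Q}$, but our results hold over any field.) We write $b(G)=\sum_k b_k(G)$. If $G$ has $N$ vertices, the ratio $k/N$ is called the \term{filling}.

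In 2005, van Eerten \cite{Eerten} computed Euler characteristics on small tori and found that they grow roughly like $1.14^N$ for the triangular lattice and like $1.2^N$ for the honeycomb lattice. Exact diagonalization has since given more evidence for both lattices \cite{HMMSV,WKLP}. Superfrustration has been proved for some special lattices, including the martini lattice \cite{FS} and the kagome lattice \cite{Adamaszek}. It is not automatic: on the square-lattice tori treated in \cite{HS1}, the number of ground states is exponential only in the side length. After proving the kagome case, Adamaszek posed the problem that we solve here \cite{Adamaszek}.
\begin{quote}
It would be most interesting to prove similar lower bounds for the classical triangular and hexagonal lattice, for which superfrustration is also predicted.
\end{quote}
He also asked whether embedded spheres could supply the required homology classes.

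For these two lattices, exponential lower bounds were known for tori of fixed width \cite{HMMSV,Adamaszek}. For tori that are large in both directions, the main result was that of Jonsson \cite{Jonsson}. He constructed nonzero homology classes, on suitable tori, at every rational filling in $[\frac17,\frac15]$ for the triangular lattice and in $[\frac14,\frac5{18}]$ for the honeycomb lattice.

We fix coordinates as follows. The triangular lattice $\T$ has vertex set $\Z^2$, with two vertices adjacent when they differ by
\[\pm(1,0),\qquad \pm(2,1),\qquad\text{or}\qquad \pm(3,1).\]
This is the usual triangular lattice in a sheared basis. The honeycomb lattice $\Hc$ has two vertices $\ell_{a,b}$ and $u_{a,b}$ for each $(a,b)\in\Z^2$, and $u_{a,b}$ is adjacent to $\ell_{a,b}$, $\ell_{a+1,b}$, and $\ell_{a,b+1}$. In both cases $\Z^2$ acts by translation. A \term{torus} is the quotient by a finite-index subgroup $\Lambda\subseteq\Z^2$, and $s(\Lambda)$ denotes the length of the shortest nonzero vector of $\Lambda$. We always take $s(\Lambda)$ large enough that the quotient is a simple graph.

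Our main result gives exponential growth throughout the interior of Jonsson's intervals, with no condition on the shape or the arithmetic of the torus.

\begin{theorem}\label{thm:main}
Let $G=\T$ and $\rho\in(\frac17,\frac15)$, or let $G=\Hc$ and $\rho\in(\frac14,\frac5{18})$. There is a constant $c>0$, depending only on $G$ and $\rho$, with the following property. Let $G/\Lambda_i$ be tori with $N_i$ vertices such that $s(\Lambda_i)\to\infty$, and let $k_i$ be integers such that $k_i/N_i\to\rho$. Then
\[\liminf_{i\to\infty}\frac{\log_2 b_{k_i}(G/\Lambda_i)}{N_i}\geq c.\]
For the honeycomb lattice one can take $c=\frac12(\rho-\frac14)$.
\end{theorem}

A complex on $N$ vertices has at most $2^N$ faces, so the theorem determines the order of growth: $\log b_{k_i}=\Theta(N_i)$. (For better upper bounds, see \cite{Engstrom}.) In particular, both lattices are superfrustrated. It was suggested in \cite{GHP} that the triangular lattice has no extensive entropy at fillings between $\frac17$ and about $0.156$. The theorem shows that on large tori it does.

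Superfrustration is also expected in three dimensions \cite{HS2}. We prove it for the nearest-neighbor graph on $\Z^d$, with an entropy per site that is bounded below independently of $d$.

\begin{theorem}\label{thm:cubic}
There is an $L_0$ such that for all $d\geq3$ and all $L\geq L_0$,
\[b\bigl((\Z/L\Z)^d\bigr)\geq 2^{L^d/200}.\]
\end{theorem}

Our approach comes from the work of Alpert, Kahle, and MacPherson \cite{AKM} on hard squares in a rectangle. They take products of small cycles that occupy separate clusters, and they distinguish these products by cocycles that each see just one rigid configuration. They then build ``fenced'' tiles, which stay rigid whatever is placed next to them, and combine these with filler tiles to reach exactly the required parameters. We follow the same plan, with maximal independent sets as the rigid configurations. The pairing that results is not new in the setting of graphs. It is due to Jonsson \cite{Jonsson}, and Adamaszek \cite{Adamaszek} used it with two-state tiles on the kagome lattice. What we add are tiles for the classical lattices and a way to fit them onto an arbitrary torus. All of our classes are embedded spheres, which answers Adamaszek's second question.

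Section~\ref{sec:warmup} proves a special case of Theorem~\ref{thm:main}. Section~\ref{sec:patterns} defines rigid patterns and reduces both theorems to finding rigid patterns with many rings. Section~\ref{sec:tiles} constructs the tiles, and Section~\ref{sec:proofs} assembles them. Section~\ref{sec:open} lists some problems that remain.

\section{Warm-up theorem}\label{sec:warmup}

We begin with a case in which one periodic picture suffices. The homological part of the argument is only sketched here, and is proved in Lemma~\ref{lem:rings}.

\begin{theorem}\label{thm:warmup}
If $L$ is divisible by $42$ and $N=L^2$, then $b_{N/6}(\T/L\Z^2)\geq 2^{N/42}$.
\end{theorem}

\subsection{Dimers and rings}
Suppose that $k$ edges of a graph have no other edges between them. Letting one particle choose an endpoint of each edge gives a sphere $S^{k-1}$ in the independence complex. If one of these choices is a maximal independent set, then the corresponding simplex is not a face of anything, so the sphere is not a boundary.

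To get many classes, we replace some of the edges by $6$-cycles. Two particles on a $6$-cycle have two independent homology classes, and antipodal pairs of vertices tell them apart. If the whole configuration is maximal no matter which antipodal pairs are used, then $r$ such $6$-cycles give $2^r$ independent classes.

\subsection{Tracks and bands}\label{sec:bands}
Call $\{x\}\times\Z$ \term{column} $x$ of $\T$. Each column is an independent set. Columns $x$ and $x'$ are joined by a perfect matching if $1\leq|x-x'|\leq3$, and by no edges otherwise. For $|h-t|=1$, the \term{track} $(h,t)$ is the matching between columns $h$ and $t$, with the vertices of column $h$ marked as \term{heads}. Every vertex in columns $h-3,\dots,h+3$ is then a head or is adjacent to one.

The six neighbors of $(0,y)$ form a $6$-cycle, which we call the \term{hexagon} around $(0,y)$. Together with $(0,y)$ they make up the set
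\[F_y=\{(0,y),\ (\pm1,y),\ (2,y+1),\ (3,y+1),\ (-2,y-1),\ (-3,y-1)\}.\]
The sets $F_y$ partition columns $-3,\dots,3$. The only edges joining two different sets $F_y$ are those of the forms
\[(-2,y)\sim(-1,y),\qquad (1,y)\sim(2,y),\qquad (-1,y)\sim(1,y+1).\]
These join consecutive sets, and they avoid columns $0$ and $3$.

Let $Y\subset\Z$ contain no two consecutive integers. The corresponding \term{band} consists of the hexagon around $(0,y)$ for each $y\in Y$, and the edge from the head $(0,y)$ to $(3,y+1)$ for each $y\notin Y$. By the list above, there are no edges between these pieces. Every other vertex in columns $-3,\dots,3$ is adjacent to a head or is the center of one of the hexagons.

\subsection{Counting}
Take the band with $Y=2\Z$ and the tracks $(7,8)$ and $(14,13)$, and repeat them with period $21$ in $x$. Different tracks and bands are at least four columns apart, so no edges join them. The heads of the two tracks take care of columns $4,\dots,17$, and the bands take care of the rest. For every $42$ vertices there are five edges and one hexagon, which carry seven particles. This gives Theorem~\ref{thm:warmup}.

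\section{Ring families of independent cycles}\label{sec:patterns}

We now isolate the properties of the picture that were used above.

A \term{pattern} in a graph $G$ is a set $P$ of vertices such that each component of the induced subgraph $G[P]$ is either an edge, called a \term{dimer}, or a $6$-cycle, called a \term{ring}. One end of each dimer is designated its \term{head}, and the other its \term{tail}. A vertex outside $P$ is \term{blocked} if it is adjacent to a head, or to three alternate vertices of one ring. The pattern is \term{rigid} if every vertex outside $P$ is blocked. The \term{weight} of a finite pattern is the number of dimers plus twice the number of rings.

The next lemma plays the role of Lemma~3.1 of \cite{AKM}. It combines Jonsson's pairing with the example of the $6$-cycle in \cite{Adamaszek}.

\begin{lemma}\label{lem:rings}
If a finite graph $G$ has a rigid pattern of weight $k$ with $r$ rings, then $b_k(G)\geq2^r$.
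\end{lemma}

\begin{proof}
View the augmented chain complex of $\Ind(G)$ as the span of the independent sets in the exterior algebra on the vertices. The boundary map is the antiderivation that sends each vertex to $1$. For each ring $v_0,\dots,v_5$, put
\[z^1=(v_1-v_0)\wedge(v_4-v_3),\qquad z^2=(v_2-v_3)\wedge(v_5-v_0),\]
and put $\sigma^1=\{v_1,v_4\}$ and $\sigma^2=\{v_2,v_5\}$.

Let $a\in\{1,2\}^r$ assign a number to each ring. Define $Z_a$ to be the product of $(\text{head}-\text{tail})$ over all dimers and of the assigned $z^1$ or $z^2$ over all rings. Every monomial of $Z_a$ is an independent set of size $k$, and every linear factor has boundary zero. Thus $Z_a$ is a $(k-1)$-cycle.

Let $\sigma_a$ consist of all the heads and of the assigned $\sigma^1$ or $\sigma^2$ from each ring. This is a maximal independent set. Indeed, each tail is adjacent to its head, and an antipodal pair of a ring is adjacent to the rest of the ring. Each vertex outside the pattern is blocked, and any three alternate vertices of a ring meet every antipodal pair. By maximality, the coefficient of $\sigma_a$ in any boundary is zero, so this coefficient is a linear functional on homology.

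The coefficient of $\sigma_a$ in $Z_a$ is $\pm1$. Its coefficient in $Z_{a'}$ is zero for $a'\neq a$, because $v_1$ does not occur in $z^2$ and $v_2$ does not occur in $z^1$. Hence the $2^r$ classes $[Z_a]$ are linearly independent.
\end{proof}

Each $Z_a$ is the fundamental cycle of the boundary of a cross-polytope, so it is carried by an embedded sphere.

We will construct patterns in the infinite lattices. Suppose that a rigid pattern $P$ and its set of heads are invariant under a group $\Lambda$ of translations. A nonzero translation cannot preserve a finite set, so each component of $G[P]$ maps isomorphically to a component of $G[P]/\Lambda$. Therefore $P/\Lambda$ is a rigid pattern in $G/\Lambda$.

To arrange invariance, we use the dual lattice $\Lambda^*$, which consists of the linear functionals on $\R^2$ that take integer values on $\Lambda$.

\begin{lemma}\label{lem:dual}
Every linear functional on $\R^2$ is within distance $2/s(\Lambda)$ of $\Lambda^*$.
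\end{lemma}

\begin{proof}
A reduced basis of $\Lambda$ consists of two vectors of length at least $s(\Lambda)$ that form an angle between $60^\circ$ and $120^\circ$. The dual basis vectors therefore have length at most $2/s(\Lambda)$. Expand the functional in the dual basis and round both coefficients.
\end{proof}

\section{Building the tiles}\label{sec:tiles}

\subsection{Triangular tiles}
Straight tracks do not close up on a general torus, so we need a way to move a track sideways. The \term{kink} has heads $(2,y)$ for $y\leq0$ and $(0,y)$ for $y\geq0$. The head $(0,0)$ has tail $(3,1)$, and every other head has its tail one step to the right.

\begin{lemma}\label{lem:kink}
The kink is a pattern contained in columns $0,\dots,3$. In each of rows $0$ and $1$, it contains or blocks every vertex in columns $-1,\dots,3$.
\end{lemma}

\begin{proof}
The kink meets columns $0,1,2,3$ in the rows $y\geq0$, $y\geq1$, $y\leq0$, $y\leq1$, respectively. The edges between columns $0$ and $1$, and between columns $2$ and $3$, are dimers. There are no edges between columns $1$ and $2$, or $0$ and $2$, or $1$ and $3$. The only edge between columns $0$ and $3$ is $(0,0)\sim(3,1)$. For the second claim, use the heads $(0,0)$ and $(2,0)$ in row $0$, and the heads $(0,1)$ and $(0,0)$ in row $1$.
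\end{proof}

The next lemma inserts a single ring, and so lets us adjust the weight one unit at a time.

\begin{lemma}\label{lem:insert}
Let $W$ be the set of vertices of $\T$ with $x\leq6$ that are within graph distance $4$ of the origin. Let $P$ be a rigid pattern that agrees on $W$ with the union of the tracks $(-7,-6)$ and $(0,1)$. Then the dimer with head $(0,0)$ can be replaced by a ring, keeping the pattern rigid and all other heads fixed. The pattern changes only within distance $3$ of the origin.
\end{lemma}

\begin{proof}
Delete the dimer and add the hexagon around the origin. Change the tail of $(0,1)$ from $(1,1)$ to $(3,2)$, and the tail of $(-7,-2)$ from $(-6,-2)$ to $(-9,-3)$.

Apart from the origin, the neighbors of the hexagon are the vertices
\[\pm(2,0),\quad\pm(4,1),\quad\pm(6,2),\quad\pm(5,2),\quad\pm(4,2),\quad\pm(1,1).\]
Of these, only $(1,1)$ and $(-6,-2)$ were in $P$, and both have been removed. The neighbors of the two new tails are
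\begin{align*}
(3,2)&:\quad (0,1),\ (1,1),\ (2,2),\ (4,2),\ (5,3),\ (6,3),\\
(-9,-3)&:\quad (-7,-2),\ (-6,-2),\ (-8,-3),\ (-10,-3),\ (-11,-4),\ (-12,-4).
\end{align*}
In each list, only the first vertex belongs to the new pattern. So the result is a pattern. It is rigid because the only head that was lost is the origin, and the origin is blocked by the ring formed by its neighbors.
\end{proof}

\subsection{Small honeycomb tiles}
Think of $\ell_{a,b}$ and $u_{a,b}$ as lying in the \term{cell} $[a,a+1]\times[b,b+1]$. We omit the comma in subscripts when no confusion can result. Each edge of $\Hc$ lies within a cell or crosses one side of a cell. The lattice is symmetric under exchanging the two coordinates, and under a half-turn that exchanges $\ell$ with $u$.

A \term{tile} is a rectangle of cells together with a rigid pattern in the subgraph that it induces. An \term{exit} of a tile is an edge from a vertex of its pattern to a vertex outside the rectangle. If a region is partitioned into tiles, and no edge is an exit of two tiles, then the union of their patterns is a rigid pattern in the region. We write dimers with the head first.

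\smallskip
\emph{Blocks.} There are two $2\times2$ tiles of weight $2$:
\[\bH:\ (u_{00},\ell_{01}),\ (\ell_{11},u_{10}),\qquad\qquad \bV:\ (u_{00},\ell_{10}),\ (\ell_{11},u_{01}).\]
The two heads are adjacent to all six other vertices. The block $\bH$ has two exits, going left from its upper left cell and right from its lower right cell. The block $\bV$ has two exits, going up from its upper left cell and down from its lower right cell. Two blocks that share a full side never share an exit.

\smallskip
\emph{The ring tile.} This is a $4\times4$ tile of weight $10$. Its ring is $u_{11},\ell_{21},u_{21},\ell_{22},u_{12},\ell_{12}$, and its dimers are
\begin{gather*}
(u_{10},\ell_{20}),\ (\ell_{30},u_{30}),\ (u_{31},\ell_{32}),\ (\ell_{23},u_{13}),\ (u_{03},\ell_{03}),\ (\ell_{02},u_{01}),\\
(u_{00},\ell_{00}),\ (\ell_{33},u_{33}).
\end{gather*}
The adjacency rule shows that there are no further edges among these $22$ vertices. The first six heads block $\ell_{11},u_{20},\ell_{31},u_{22},\ell_{13},u_{02}$, in that order. The last two block $\ell_{10},\ell_{01}$ and $u_{23},u_{32}$.

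\smallskip
\emph{Filler tiles.} For $a,b\in\{3,5\}$ there is a tile of width $a$, height $b$, and weight $(ab+1)/2$. Its dimers are the edges inside the cells of one checkerboard color, with heads as shown:
\[
\begin{matrix}u&\cdot&\ell\\ \cdot&\ell&\cdot\\ u&\cdot&u\end{matrix}
\qquad\qquad
\begin{matrix}u&\cdot&\ell&\cdot&\ell\\ \cdot&\ell&\cdot&u&\cdot\\ u&\cdot&u&\cdot&\ell\end{matrix}
\qquad\qquad
\begin{matrix}u&\cdot&\ell&\cdot&\ell\\ \cdot&\ell&\cdot&u&\cdot\\ u&\cdot&u&\cdot&\ell\\ \cdot&\ell&\cdot&\ell&\cdot\\ u&\cdot&u&\cdot&u\end{matrix}
\]
The cell $(0,0)$ is at the lower left, and the $3\times5$ tile is obtained from the $5\times3$ tile by exchanging coordinates. These patterns are rigid because every dot has a $u$ immediately to its left or below it, and an $\ell$ immediately to its right or above it.

\smallskip
\emph{The parity tile.} This is a second $5\times3$ tile, of weight $9$ rather than $8$. Its dimers are
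\begin{gather*}
(u_{00},\ell_{00}),\ (u_{30},\ell_{30}),\ (u_{01},\ell_{02}),\ (u_{22},\ell_{32}),\\
(\ell_{20},u_{10}),\ (\ell_{21},u_{21}),\ (\ell_{41},u_{40}),\ (\ell_{12},u_{12}),\ (\ell_{42},u_{42}).
\end{gather*}
Again there are no further edges among these vertices. The heads in the first line block $\ell_{10},\ell_{01},\ell_{40},\ell_{31},\ell_{11},\ell_{22}$. Those in the second line block $u_{20},u_{11},u_{31},u_{41},u_{02},u_{32}$.

\subsection{Fenced honeycomb tiles}
We call a tile \term{fenced} if it has only the following four exits:
\begin{enumerate}
\item down from the second cell of its bottom row;
\item left from its upper left cell;
\item up from the second-to-last cell of its top row;
\item right from its lower right cell.
\end{enumerate}
A half-turn exchanges (1) with (3) and (2) with (4).

\begin{lemma}\label{lem:fence}
Let $w,h\geq5$ and $0\leq j\leq\lfloor\frac{w-1}3\rfloor\lfloor\frac{h-1}3\rfloor$. There is a fenced tile of width $2w$ and height $2h$ that has $j$ rings and weight $2wh+2j$.
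\end{lemma}

\begin{proof}
Divide the rectangle into blocks, indexed by $(a,b)$ with $0\leq a<w$ and $0\leq b<h$. Use $\bV$ at the lower left and upper right corners, and $\bH$ at the other two corners. Use $\bV$ for the rest of the left and right sides, and $\bH$ for the rest of the top and bottom. The result will be fenced however the interior is filled. In the interior, use $\bV$ if $3$ divides $a$, and $\bH$ otherwise. This gives the case $j=0$.

For $1\leq p\leq\frac{w-1}3$ and $1\leq q\leq\frac{h-1}3$, consider the four blocks with $a\in\{3p-2,3p-1\}$ and $b\in\{3q-2,3q-1\}$. They form a $4\times4$ square of cells in the interior. The blocks directly to its left and right have type $\bV$, and those directly above and below it have type $\bH$, so no exit enters the square. We may therefore replace any $j$ of these squares by ring tiles. Each replacement raises the weight from $8$ to $10$.
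\end{proof}

\section{Main proofs}\label{sec:proofs}

For each of the two planar lattices we construct a family of patterns that depends on real parameters. Lemma~\ref{lem:dual} lets us perturb the parameters so that the pattern fits the given torus. We then add rings until the weight is exactly $k_i$. The cubic lattices are treated last, by lifting from $\T$.

\subsection{The triangular lattice}
Suppose that
\begin{equation}\label{eq:params}
0<\alpha<\gamma<\tfrac13,\qquad 0<5\beta<\min\{\alpha,\gamma-\alpha\}.
\end{equation}
Let $f(t)=\lfloor t\rfloor+\lfloor t+\gamma\rfloor+\lfloor t+2\gamma\rfloor$. This function satisfies $f(t+1)=f(t)+3$, and it increases by unit jumps that are at least $\gamma$ apart. For integers $m$ and $y$, put
\[t(m,y)=\alpha m-\beta y,\qquad X_m(y)=5m+2f(t(m,y)).\]
Then $X_{m+1}(y)-X_m(y)\in\{5,7\}$ and $X_m(y)-X_m(y+1)\in\{0,2\}$.

The $m$th \term{strand} has a dimer with head $(X_m(y),y)$ and tail $(X_m(y)+1,y)$ for every $y$. If $X_m(y+1)=X_m(y)-2$, we say that the strand \term{bends} at $y$. In that case we give it one more dimer, with head $(X_m(y)-2,y)$ and tail $(X_m(y)+1,y+1)$. Let $P$ be the union of the strands. Call $(m,y)$ a \term{site} if $t(m,y)$ lies, modulo $1$, in the interval
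\[J=[-3\alpha+5\beta,\ -2\gamma-5\beta).\]

\begin{lemma}\label{lem:strands}
The set $P$ is a rigid pattern. If $(m,y)$ is a site, then Lemma~\ref{lem:insert} applies with $(X_{m+2}(y),y)$ in place of the origin.
\end{lemma}

\begin{proof}
Suppose that strand $m$ bends at $y_0$, and let $x_0=X_m(y_0+1)$. Then $f$ has a jump at some $\tau$ with $t(m,y_0+1)<\tau\leq t(m,y_0)$. For $|y-y_0|\leq4$ we have $|t(m,y)-\tau|<5\beta$, so \eqref{eq:params} gives
\[\tau-\gamma<t(m-1,y)<\tau<t(m+1,y)<\tau+\gamma.\]
No other jump lies in $(\tau-\gamma,\tau+\gamma)$. Hence in these rows $X_{m-1}=x_0-5$ and $X_{m+1}=x_0+7$, and strand $m$ bends only at $y_0$. Near the bend, strand $m$ is the kink translated by $(x_0,y_0)$.

Every edge of $\T$ lies within two consecutive rows. In any two consecutive rows, each strand agrees with a track or with a kink, so the only edges within a strand are its dimers. In those rows, consecutive strands are at least four columns apart. This holds for two straight strands because their heads are at least five columns apart. It holds near a bend because the three strands lie in the column ranges $[x_0-5,x_0-4]$, $[x_0,x_0+3]$, and $[x_0+7,x_0+8]$. Thus $P$ is a pattern.

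Now fix a row $y$. If strand $m$ does not bend at $y-1$ or $y$, it contains or blocks the vertices of the row within three columns of $X_m(y)$. Otherwise it contains or blocks columns $x_0-1,\dots,x_0+3$, by Lemma~\ref{lem:kink}, while the neighboring strands reach as far as $x_0-2$ and $x_0+4$. In both cases consecutive strands leave no gap, so $P$ is rigid.

Finally, let $(m,y)$ be a site and let $|y'-y|\leq5$. After subtracting a fixed integer, $t=t(m,y')$ lies in $[-3\alpha,-2\gamma)$, where $f$ is constant. The interval $(t,t+3\alpha]$ contains the three jumps $-2\gamma,-\gamma,0$. Each third of this interval has length $\alpha<\gamma$, and so contains exactly one of them. Thus in these rows the strands $m,\dots,m+3$ are straight, with heads exactly seven columns apart. This gives the hypothesis of Lemma~\ref{lem:insert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\T$]
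Write $\alpha(\nu)=\frac16(\nu^{-1}-5)$. This is a decreasing function that maps $(\frac17,\frac15)$ onto $(0,\frac13)$. Choose $\gamma$ with
\[\alpha(\rho)<\gamma<\min\{\tfrac32\alpha(\rho),\tfrac13\},\]
and set $\eta=\frac12(3\alpha(\rho)-2\gamma)$ and $\delta=\eta/(7\cdot169)$. Then choose $\nu_0\in(\frac17,\rho)$ so close to $\rho$ that $\rho-\nu_0<\delta$ and $\alpha(\nu_0)<\gamma$. These choices depend only on $\rho$. We drop the subscript $i$ and assume that $i$ is large.

By Lemma~\ref{lem:dual}, every functional is within $12/s(\Lambda)$ of one of the form $q=6w-x$ with $w\in\Lambda^*$. We can therefore choose such a functional $q(x,y)=\nu x+\varepsilon y$ with $\varepsilon>0$, in such a way that $\nu\to\nu_0$ and $\varepsilon\to0$ as $i\to\infty$. Put
\[r=x-5w,\qquad \alpha=\alpha(\nu),\qquad \beta=\frac{\varepsilon}{6\nu}.\]
Then \eqref{eq:params} holds, and $3\alpha-2\gamma-11\beta\geq\eta$. The functionals $q$ and $r$ take integer values on $\Lambda$, and they satisfy
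\[5q+6r=x,\qquad \alpha q-\beta y=r.\]
So for $\lambda=(\lambda_1,\lambda_2)\in\Lambda$ we have
\[t(m+q(\lambda),y+\lambda_2)=t(m,y)+r(\lambda),\qquad X_{m+q(\lambda)}(y+\lambda_2)=X_m(y)+\lambda_1.\]
Hence $P$ is $\Lambda$-invariant.

Modulo this action of $\Lambda$, the pairs $(m,y)$ form a group of order $\nu N$, because the map $(x,y)\mapsto(q(x,y),y)$ has determinant $\nu$. The function $t$ induces a homomorphism from this group to $\R/\Z$. It is equidistributed on its image, which is a finite cyclic group containing $\beta$. A bend occurs when $t$ lies in one of three half-open intervals of length $\beta$. So $P/\Lambda$ has weight
\[e=\nu(1+3\beta)N=(\nu_0+o(1))N.\]
In the same way, the number of sites is at least $(|J|-\beta)\nu N\geq\eta N/7$.

Distinct sites give distinct vertices $(X_{m+2}(y),y)$ of the torus, and a ball of radius $7$ has at most $169$ vertices. We can therefore select at least $\delta N$ of these vertices with pairwise distances at least $8$. Lemma~\ref{lem:insert} changes the pattern only within distance $3$, and its hypothesis concerns only distance $4$. So it can be applied at any subset of the selected vertices, together with their translates by $\Lambda$.

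Each application adds one ring and raises the weight by $1$. The number
\[j=k-e=(\rho-\nu_0+o(1))N\]
lies between $0$ and $\delta N$, so we can make exactly $j$ applications. Lemma~\ref{lem:rings} gives $b_k\geq2^j$, which proves the theorem with $c=\rho-\nu_0$.
\end{proof}

\subsection{The honeycomb lattice}
Fenced tiles have even sides, while the periods of a torus may be odd. We absorb the difference by arranging the tiles in pinwheels around small holes with odd sides, as in Figure~\ref{fig:pinwheel}. The arrangement is a distorted version of the classical Pythagorean tiling by squares of two sizes.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.28]
\fill[gray!30] (0,0) rectangle (5,3);
\draw[thick] (5,0)--(5,9);
\draw[thick] (5,3)--(-8,3);
\draw[thick] (0,3)--(0,-6);
\draw[thick] (0,0)--(13,0);
\node at (2.5,1.5) {$Q_{m,n}$};
\node at (9.5,4.5) {$R_{m,n}$};
\node at (-1.5,6) {$R_{m-1,n}$};
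\node at (-4.5,-1.5) {$R_{m-1,n-1}$};
\node at (6.5,-3) {$R_{m,n-1}$};
\end{tikzpicture}
\caption{Four rectangles with even sides surround a hole with odd sides.}
\label{fig:pinwheel}
\end{figure}

\begin{lemma}\label{lem:pinwheel}
Let $D$ be sufficiently large, and let $s(\Lambda)$ be sufficiently large in terms of $D$. There is a $\Lambda$-invariant partition of the cells into rectangles $R_{m,n}$ and holes $Q_{m,n}$, arranged as in Figure~\ref{fig:pinwheel}, such that
\begin{itemize}
\item each rectangle has even sides of length $D+O(1)$;
\item each hole has width and height in $\{3,5\}$, and some hole is $5\times3$; and
\item modulo $\Lambda$ there are $M$ rectangles and $M$ holes, where
\[M=\frac{|\Z^2/\Lambda|}{D^2+O(D)}.\]
\end{itemize}
The implied constants are absolute.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}, we can choose a linear map
\[A(m,n)=(A_{11}m+A_{12}n,\ -A_{21}m+A_{22}n)\]
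whose coefficients $A_{11},A_{22},A_{12},A_{21}$ are within $\frac14$ of $D,D,\frac92,\frac72$, respectively, and whose inverse $(p,q)$ satisfies $p\in y+2\Lambda^*$ and $q\in x+2\Lambda^*$.

Let $X(m,n)$ be the largest integer that is congruent to $n$ modulo $2$ and is at most the first coordinate of $A(m,n)$. Let $Y(m,n)$ be the largest integer that is congruent to $m$ modulo $2$ and is at most the second coordinate. Define
\begin{align*}
R_{m,n}&=[X(m,n),X(m+1,n)]\times[Y(m,n),Y(m,n+1)],\\
Q_{m,n}&=[X(m,n-1),X(m,n)]\times[Y(m,n),Y(m-1,n)].
\end{align*}
Each side length differs from the corresponding coefficient of $A$ by less than $2$. The sides of $R_{m,n}$ are even. The sides of $Q_{m,n}$ are odd, so they equal $3$ or $5$.

For $\lambda\in\Lambda$, the numbers $p(\lambda)$ and $q(\lambda)$ are integers, with $p(\lambda)\equiv\lambda_2$ and $q(\lambda)\equiv\lambda_1$ modulo $2$. So adding $(p(\lambda),q(\lambda))$ to $(m,n)$ adds $\lambda$ to $(X,Y)$. The family is therefore $\Lambda$-invariant, and $M=|\Z^2/\Lambda|/\det A$. The difference between $(X,Y)$ and $A$ is periodic, so the holes have average width $A_{12}$ and average height $A_{21}$. Since $A_{12}>A_{21}$, some hole is $5\times3$.

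It remains to show that we have a partition. The right sides of $Q_{m,n}$ and $R_{m-1,n}$ together form the same segment as the left sides of $R_{m,n}$ and $Q_{m,n+1}$. Likewise, the bottom sides of $Q_{m,n}$ and $R_{m,n}$ form the same segment as the top sides of $R_{m,n-1}$ and $Q_{m+1,n}$. This accounts for every side exactly once, so all cells are covered the same number of times. Comparing areas modulo $\Lambda$ shows that this number is $1+O(1/D)$. For large $D$ it must equal $1$.
\end{proof}

\begin{lemma}\label{lem:pack}
In the partition of Lemma~\ref{lem:pinwheel}, put any fenced tile on each rectangle and any tile on each hole. The union is a rigid pattern in $\Hc$.
\end{lemma}

\begin{proof}
Holes are not adjacent to each other. So it suffices to show that each exit of a rectangle enters another rectangle, and is not an exit of that rectangle. We may assume that all rectangles have sides at least $10$. Translate so that $Q_{m,n}=[0,a]\times[0,b]$.

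Exit (1) of $R_{m,n}$ goes down from the cell $(a+1,0)$ to the cell $(a+1,-1)$. The latter is in the top row of $R_{m,n-1}$, in position $a+2\leq7$ from the left. It is not the second-to-last cell of that row, so the edge is not an exit of $R_{m,n-1}$.

Exit (2) of $R_{m,n-1}$ goes left from the cell $(0,-1)$ to the cell $(-1,-1)$. The latter is in the rightmost column of $R_{m-1,n-1}$, in position $b+1\leq6$ from the top. It is not the lowest cell of that column, so the edge is not an exit of $R_{m-1,n-1}$.

Exits (3) and (4) follow by a half-turn about the center of the hole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Hc$]
Fix a large $D$, and apply Lemma~\ref{lem:pinwheel} to $\Lambda=\Lambda_i$ for large $i$. The torus has $N/2$ cells. Put filler tiles on the holes, and put fenced tiles with no rings on the rectangles. By Lemma~\ref{lem:pack}, this gives a rigid pattern on the torus. The weight of each rectangle is half its area, and the weight of each hole exceeds half its area by $\frac12$. The total weight is therefore
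\[e=\frac N4+\frac M2=\Bigl(\frac14+O(D^{-2})\Bigr)N.\]
By Lemma~\ref{lem:fence}, the number of rings that we can add is
\[M\Bigl(\frac{D^2}{36}+O(D)\Bigr)=\Bigl(\frac1{72}+O(D^{-1})\Bigr)N,\]
and each ring raises the weight by $2$. Put
\[j=\Bigl\lfloor\frac{k-e}2\Bigr\rfloor=\Bigl(\frac12\Bigl(\rho-\frac14\Bigr)+O(D^{-2})+o(1)\Bigr)N.\]
The hypothesis $\frac14<\rho<\frac5{18}$ says that $0<\frac12(\rho-\frac14)<\frac1{72}$. So for large $D$ and $i$ we can add exactly $j$ rings. If $k-e$ is odd, we also replace one $5\times3$ filler tile on the torus by the parity tile. The weight is now $k$, and Lemma~\ref{lem:rings} gives $b_k\geq2^j$. Letting $i\to\infty$ and then $D\to\infty$ gives $c=\frac12(\rho-\frac14)$.
\end{proof}

\subsection{The cubic lattices}
Let $\pi\colon\Z^3\to\T$ be the linear map with
\[\pi(e_1)=(1,0),\qquad\pi(e_2)=(2,1),\qquad\pi(e_3)=(-3,-1).\]
This is the projection along $(1,1,1)$, and it is a covering map of graphs.

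\begin{lemma}\label{lem:lift}
Let $P$ be a pattern in $\T$ whose rings are hexagons around vertices. Then $\pi^{-1}(P)$ is a pattern in $\Z^3$. If $\pi(z)$ is adjacent to a head or is the center of a ring, and $\pi(z)\notin P$, then $z$ is blocked.
\end{lemma}

\begin{proof}
Dimers lift to dimers, and adjacency to a head lifts as well. A walk around a hexagon uses each of the steps $\pm\pi(e_1),\pm\pi(e_2),\pm\pi(e_3)$ once, so it lifts to closed $6$-cycles. If $\pi(z)$ is the center of the hexagon, one of these lifts is
\[z+e_1,\quad z+e_1+e_2,\quad z+e_2,\quad z+e_2+e_3,\quad z+e_3,\quad z+e_3+e_1,\]
and $z$ is adjacent to three alternate vertices of it.
\end{proof}

To pass to higher dimensions, we stack lifted patterns that are disjoint from their neighbors. The next lemma provides them.

\begin{lemma}\label{lem:layers}
For each $L\geq51$ there are $L\Z^2$-invariant patterns $A,B,C_0,C_1,C_2$ in $\T$ with the following properties.
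\begin{itemize}
\item The pattern $A$ is rigid, and it has $L^2/42+O(L)$ rings modulo $L\Z^2$. Its rings are hexagons, and each vertex outside $A$ is adjacent to a head or is the center of a ring.
\item The patterns $C_0,C_1,C_2$ are rigid, have no rings, and are pairwise disjoint.
\item The pattern $B$ has no rings and is disjoint from $A$ and from $C_0$. Each vertex outside $B$ is blocked by $B$ or is a head of $C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut the $x$-axis $L$-periodically into intervals, with one interval per period of length between $51$ and $71$, and the others of length $21$. There are $L/21+O(1)$ intervals per period. We describe the patterns on one interval, translated to be $[0,n]$.

Zero and every integer that is at least $30$ can be written as a sum of $6$'s and $7$'s. So we can choose $13=c_1<\dots<c_m=n-8$ with consecutive differences $6$ or $7$. In the notation of Section~\ref{sec:bands}, take
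\[
\begin{array}{rllll}
A: & \text{a band centered on column }0, & (7,8), & (c_j+1,\,c_j) & \text{for }1\leq j\leq m,\\
C_0: & (0,1), & (7,8), & (c_j+1,\,c_j) & \text{for }1\leq j\leq m,\\
B: & (4,5), & (11,10), & (c_j+4,\,c_j+3) & \text{for }1\leq j\leq m.
\end{array}
\]
For the band, use an $L$-periodic set $Y$ with $\lfloor L/2\rfloor$ elements per period. Within each of $A$, $B$, and $C_0$, different tracks and bands are at least four columns apart, including across the ends of the interval. So all three are patterns.

The heads of $C_0$ lie in columns $0,7,14,\dots,n-7,n$, with gaps of at most $7$. Hence $C_0$ is rigid. So is $A$, because the bands take care of columns $-3,\dots,3$ and $n-3,\dots,n+3$. The heads of $B$ lie in columns $4,11,17,\dots,n-4$, again with gaps of at most $7$. Hence $B$ contains or blocks columns $1,\dots,n-1$, and the remaining columns consist of heads of $C_0$.

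Comparing the lists shows that $B$ shares no column with $A$ or $C_0$. The left columns of consecutive tracks of $C_0$ are at least six apart. So $C_0$ and its translates $C_1=C_0+(2,0)$ and $C_2=C_0+(4,0)$ are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
For $d=3$, Lemmas~\ref{lem:lift} and~\ref{lem:layers} show that $\pi^{-1}(A)$ is a rigid, $L\Z^3$-invariant pattern. The map $(\Z/L\Z)^3\to\T/L\Z^2$ has degree $L$, so the pattern has $L^3/42+O(L^2)$ rings on the torus.

For $d\geq4$, write $L=4p+3q$ with $0\leq q\leq3$. Let $(P_t)_{t\in\Z/L\Z}$ be the cyclic sequence made of $p$ copies of $C_0,B,A,B$ followed by $q$ copies of $C_0,C_1,C_2$. Consecutive terms are disjoint, and every $B$ is next to a $C_0$. Define
\[P=\{z\in\Z^d:\ \pi(z_1,z_2,z_3)\in P_{z_4+\dots+z_d}\},\]
with heads inherited from the patterns $P_t$. This set is $L\Z^d$-invariant.

An edge in one of the directions $e_4,\dots,e_d$ fixes $(z_1,z_2,z_3)$ and changes $t=z_4+\dots+z_d$ by $1$. It therefore cannot have both ends in $P$, and Lemma~\ref{lem:lift} shows that $P$ is a pattern. A vertex $z\notin P$ is blocked within its own copy of $\Z^3$, unless $P_t=B$ and $\pi(z_1,z_2,z_3)$ is a head of $C_0$. In that case one of $z\pm e_4$ is a head. So $P$ is rigid.

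On the torus, $pL^{d-4}$ of the three-dimensional slices carry the lift of $A$. The number of rings is therefore
\[pL^{d-4}\Bigl(\frac{L^3}{42}+O(L^2)\Bigr)=\Bigl(\frac1{168}+O(L^{-1})\Bigr)L^d,\]
with an implied constant that does not depend on $d$. For large $L$ there are at least $L^d/200$ rings in every dimension $d\geq3$, and Lemma~\ref{lem:rings} completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Several natural questions are not answered by these constructions.

\begin{enumerate}
\item Does $N_i^{-1}\log b_{k_i}$ converge in the setting of Theorem~\ref{thm:main}, to a limit that depends only on the lattice and on $\rho$? Our constants are far below the numerical estimates in \cite{Eerten,HMMSV}.

\item The computations in \cite{Eerten} concern the Euler characteristic, or Witten index. Our lower bounds do not exclude cancellation between degrees. Can one prove that the Euler characteristic itself grows exponentially along some sequence of tori with $s(\Lambda_i)\to\infty$?

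\item Do large honeycomb tori have exponentially large Betti numbers at some filling above $\frac5{18}$? Our tiles stop at exactly the upper end of Jonsson's interval.

\item Theorem~\ref{thm:cubic} treats tori with equal sides and does not prescribe the filling. What is the analogue of Theorem~\ref{thm:main} for $\Z^3$? The lifted rings are stacked in straight lines parallel to $(1,1,1)$, so a proof for arbitrary tori may need a way to bend these lines or to end them.
\end{enumerate}

\end{document}
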